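# Exact bound on the anisotropic superfluid density of a Rashba Fermi gas from single-particle spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an attractive Fermi gas with Rashba spin-orbit coupling without a mean-field approximation. We prove an upper bound on its in-plane superfluid density that involves only the spin-resolved momentum distribution and the first moment of the occupied spectral function. The bound holds at every interaction strength and temperature. It is an equality for a single rashbon and for the mean-field ground state throughout the BEC-BCS crossover. We use it to prove that the stiffness of the exact zero-range ground state is anisotropic at every density, scattering length and nonzero spin-orbit coupling. We also give a version for trapped clouds that needs no local density approximation.

---

Synthetic gauge fields have made spin-orbit (SO) coupling an adjustable parameter of ultracold Fermi gases [1], and momentum-resolved rf spectroscopy gives access to their single-particle spectra [2]. Near a Feshbach resonance, however, there is no small parameter with which to convert such spectra into statements about superfluid flow. Here we derive an exact relation between the two.

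Gor'kov and Rashba showed that SO coupling mixes singlet and triplet pairing [3], and Vyasanakere and Shenoy found the corresponding two-body bound state, the rashbon [4]. Hu, Jiang, Liu and Pu [5] and Yu and Zhai [6] studied its anisotropic condensate. Reference [5] proposed to detect the anisotropy in the momentum distribution and spectral function, which it calculated in the mean-field and local density approximations. The mean-field superfluid density was obtained later [7,8], and pairing in two dimensions has been simulated by quantum Monte Carlo [9]. Existing exact bounds do not detect the anisotropy. Leggett's bound [10] and the optical sum rule [11] give only $n_s\le n$ for this gas. Sharper results require an isolated band [12] or a solvable flat-band model [13], whereas the Rashba bands touch and are mixed by the interaction. For bosons, sum rules relate the normal density to the spin susceptibility [14], which is itself a many-body response function.

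In this Letter, we turn the proposal of Ref. [5] into a many-body inequality, Eq. (5), which bounds the in-plane superfluid density by measured single-particle data. We show that the inequality is sharp. We then prove that the anisotropy survives the thermodynamic and zero-range limits at all couplings, Eq. (12). Finally, we bound the dipole frequency of a trapped cloud by trap-averaged data, Eq. (17).

*The model* — We set $\hbar=1$ and consider $N$ fermions of density $n$ in a periodic box of volume $V$,

$$
H=\sum_{\bf k}c^\dagger_{\bf k}h_{\bf k}c_{\bf k}+H_{\rm int},\qquad h_{\bf k}=\epsilon_{\bf k}+{\bf d}_{\bf k}\cdot\boldsymbol\sigma,\qquad H_{\rm int}=-\sum_\nu B_\nu^\dagger B_\nu . \tag{1}
$$

The field ${\bf d}_{\bf k}$ lies in the $xy$ plane, and we call its contribution $H_{\rm so}$. For the Rashba gas, $\epsilon_{\bf k}=k^2/2m$ and ${\bf d}_{\bf k}=\lambda(k_y,-k_x,0)$. Each $B_\nu$ is a linear combination of the products $c_{{\bf k}'\downarrow}c_{{\bf k}\uparrow}$. This covers any attractive potential between unlike spins. It also covers the contact interaction $-g\int d{\bf r}\,B^\dagger B$, with $B=\psi_\downarrow\psi_\uparrow$, on a lattice or with a momentum cutoff.

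Averages are taken in the Gibbs state, with eigenstates $|a\rangle$, energies $E_a$ and weights $p_a$. At $T=0$ we use the equal mixture of all ground states. We write $\int_{\bf k}=V^{-1}\sum_{\bf k}$.

A phase twist replaces $k_x$ by $k_x+A$ in $h_{\bf k}$ and couples to the current $J=\sum_{\bf k}c^\dagger_{\bf k}(\partial_xh_{\bf k})c_{\bf k}$, where $\partial_x=\partial/\partial k_x$. The superfluid density is $n_{s,x}=(m/V)\,\partial_A^2F$, with $F$ the free energy [15]. Second-order perturbation theory gives $n_{s,x}\le D_x$, where

$$
D_x=m\int_{\bf k}\langle c^\dagger_{\bf k}\partial_x^2h_{\bf k}c_{\bf k}\rangle-\frac{m}{V}\chi_J,\qquad 
\chi_J=\sum_{E_a\ne E_b}\frac{p_a-p_b}{E_b-E_a}|J_{ab}|^2 \tag{2}
$$

is the Drude weight. The difference $D_x-n_{s,x}$ is proportional to the thermal variance of the conserved part of $J$. The two coincide at $T=0$ for a nondegenerate ground state. For the Rashba gas the first term of $D_x$ is $n$. Along $z$ the current is conserved, so $D_z=n$ exactly.

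We need two observables. The first is the spin texture ${\bf s}_{\bf k}=\langle c^\dagger_{\bf k}\boldsymbol\sigma c_{\bf k}\rangle$, which accompanies the momentum distribution $n_{\bf k}=\langle c^\dagger_{\bf k}c_{\bf k}\rangle$. The second is a moment of the occupied spectral function $A^<({\bf k},\omega)=\sum_{ab\sigma}p_a|\langle b|c_{{\bf k}\sigma}|a\rangle|^2\delta(\omega-E_a+E_b)$, namely

$$
W_{\bf k}=\int d\omega\,(\epsilon_{\bf k}-\omega)A^<({\bf k},\omega)=\sum_\sigma W_{{\bf k}\sigma},\qquad 
W_{{\bf k}\sigma}=-{\rm Re}\,\langle c^\dagger_{{\bf k}\sigma}[c_{{\bf k}\sigma},H_{\rm so}+H_{\rm int}]\rangle . \tag{3}
$$

The second equality is the standard first-moment sum rule [16]. For rf transfer to a third state without interactions or SO coupling, $\epsilon_{\bf k}-\omega$ is the detuning from the bare line. Thus $W_{\bf k}$ is the momentum-resolved clock shift multiplied by $n_{\bf k}$. We write $W_{\bf k}=-{\bf d}_{\bf k}\cdot{\bf s}_{\bf k}+I_{\bf k}$, where $I_{\bf k}=\sum_\sigma I_{{\bf k}\sigma}$ comes from $H_{\rm int}$.

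*Spectral bound* — Let $j_{\bf k}=({\bf s}_{\bf k}\times\partial_x{\bf d}_{\bf k})_z$. Our central result is that, for every Hamiltonian (1), every temperature and every real function $f_{\bf k}$,

$$
\chi_J\ \ge\ \frac{\left(\sum_{\bf k}f_{\bf k}j_{\bf k}\right)^2}{\sum_{\bf k}f_{\bf k}^2W_{\bf k}} . \tag{4}
$$

The best choice is $f=j/W$. For the Rashba gas $j_{\bf k}=-\lambda s_{{\bf k},x}$, so that

$$
\boxed{\;n_{s,x}\ \le\ D_x\ \le\ n-m\lambda^2\int_{\bf k}\frac{s_{{\bf k},x}^2}{W_{\bf k}}\;} \tag{5}
$$

To prove Eq. (4), define for Hermitian operators

$$
(O,O')=\langle[O,[H,O']]\rangle=\sum_{ab}(p_a-p_b)(E_b-E_a)O_{ab}O'_{ba}.
$$

This form is symmetric and nonnegative. The Cauchy-Schwarz inequality gives Bogoliubov's inequality [17],

$$
|\langle[J,X]\rangle|^2\le\chi_J\,(X,X). \tag{6}
$$

We take $X=X_\uparrow-X_\downarrow$, with $X_\sigma=\sum_{\bf k}f_{\bf k}c^\dagger_{{\bf k}\sigma}c_{{\bf k}\sigma}$. This operator generates a momentum-dependent spin rotation about $z$, and $\langle[J,X]\rangle=2i\sum_{\bf k}f_{\bf k}j_{\bf k}$.

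The difficulty is that $(X,X)$ contains the joint momentum distribution of the two atoms of a pair, which single-particle spectra do not measure. This term has the opposite sign for $Y=X_\uparrow+X_\downarrow$. Since $(Y,Y)\ge0$, we can eliminate it:

$$
(X,X)\le(X,X)+(Y,Y)=2\sum_\sigma(X_\sigma,X_\sigma). \tag{7}
$$

We now fix $\sigma$ and evaluate $(X_\sigma,X_\sigma)$. The kinetic energy commutes with $X_\sigma$. Because ${\bf d}$ is planar, every term of $H_{\rm so}$ flips a spin, and $H_{\rm so}$ contributes $-\sum_{\bf k}f_{\bf k}^2\,{\bf d}_{\bf k}\cdot{\bf s}_{\bf k}$.

For the interaction, let $B_\nu[w]$ denote $B_\nu$ with $c_{{\bf k}\sigma}$ replaced by $w_{\bf k}c_{{\bf k}\sigma}$. Each term of $B_\nu$ contains exactly one operator of spin $\sigma$, so $[B_\nu[w],X_\sigma]=B_\nu[wf]$. It follows that

$$
[X_\sigma,[H_{\rm int},X_\sigma]]=\sum_\nu\left(B_\nu[f^2]^\dagger B_\nu+B_\nu^\dagger B_\nu[f^2]-2B_\nu[f]^\dagger B_\nu[f]\right).
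$$

From Eq. (3) we also have

$$
W_{{\bf k}\sigma}=-\tfrac12{\bf d}_{\bf k}\cdot{\bf s}_{\bf k}+I_{{\bf k}\sigma},\qquad \sum_{\bf k}w_{\bf k}I_{{\bf k}\sigma}={\rm Re}\sum_\nu\langle B_\nu[w]^\dagger B_\nu\rangle . \tag{8}
$$

Adding the contributions gives

$$
(X_\sigma,X_\sigma)=2\sum_{\bf k}f_{\bf k}^2W_{{\bf k}\sigma}-2\sum_\nu\langle B_\nu[f]^\dagger B_\nu[f]\rangle . \tag{9}
$$

The last term is nonpositive because the interaction is attractive. Therefore $(X,X)\le4\sum_{\bf k}f_{\bf k}^2W_{\bf k}$, and Eq. (6) yields Eq. (4). Concentrating $f$ on one momentum shows that $W_{\bf k}\ge0$, and that $j_{\bf k}=0$ wherever $W_{\bf k}=0$. Such momenta are omitted from Eq. (5).

For a contact interaction, the rf data can be traded for Tan's contact density $C=m^2g^2\|B\|^2$ [18]. Here $\|O\|^2=V^{-1}\int d{\bf r}\,\langle O^\dagger({\bf r})O({\bf r})\rangle$. The operator $B[w]$ is the product of a field of spin $-\sigma$ and a fermion annihilator of operator norm $(\int_{\bf k}w^2)^{1/2}$. Hence $\|B[w]\|^2\le n_{-\sigma}\int_{\bf k}w^2$. Applying the Cauchy-Schwarz inequality to Eq. (8) and summing over $\sigma$ gives

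$$
\int_{\bf k}w_{\bf k}I_{\bf k}\le\frac1m\left(2Cn\int_{\bf k}w_{\bf k}^2\right)^{1/2}. \tag{10}
$$

Since $C$ is read from the tail of $n_{\bf k}$, Eqs. (4) and (10) give a bound from time-of-flight data alone.

*Rashbons and their condensate* — Let us show that Eq. (5) is sharp. Consider first one rashbon $\Psi$ at rest, with energy $E_B$. It consists of a singlet with nowhere vanishing amplitude and a triplet obtained by applying $\hat{\bf d}\cdot(\boldsymbol\sigma_1-\boldsymbol\sigma_2)$ to the singlet [4,5]. The state $J\Psi=-\lambda(\sigma_{1y}+\sigma_{2y})\Psi$ is a pure $S_z=0$ triplet, which both $H_{\rm so}$ and the contact interaction annihilate.

Thus $(H-E_B)^{-1}J\Psi$ is again such a triplet, and it equals $iX\Psi$ for a suitable real odd function $f$. This is the condition for equality in Eq. (6). For odd $f$ we also have $Y\Psi=0$. Then $X_\sigma\Psi=\pm X\Psi/2$ is a triplet, so $B_\nu[f]\Psi=0$. No term has been lost in Eqs. (7) and (9).

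The right side of Eq. (5) is therefore exactly $n/\gamma$, where $2m\gamma$ is the transverse mass of the rashbon. At unitarity $\gamma\simeq1.2$ [5,6].

Next consider the mean-field ground state, with gap $\Delta_0$ and chemical potential $\mu$. For helicity $\alpha=\pm$, put $\xi=\epsilon_{\bf k}-\mu$, $d=\lambda k_\perp$, $\xi_\alpha=\xi+\alpha d$, and

$$
E_\alpha=(\xi_\alpha^2+\Delta_0^2)^{1/2},\qquad \cos2\theta_\alpha=\xi_\alpha/E_\alpha,\qquad \sin2\theta_\alpha=\Delta_0/E_\alpha .
$$

The occupied spectrum of Ref. [5] has weights $\sin^2\theta_\alpha$ at $\omega=\mu-E_\alpha$. Consequently

$$
|{\bf s}_{\bf k}|=\sin(\theta_--\theta_+)\sin(\theta_-+\theta_+),\qquad 
W_{\bf k}=\sum_\alpha(\xi+E_\alpha)\sin^2\theta_\alpha=\frac{E_++E_-}{2}\sin^2(\theta_-+\theta_+).
$$

The angular average of $s_x^2$ is $|{\bf s}|^2/2$. Using $E_+^2-E_-^2=4\xi d$, we find

$$
m\lambda^2\int_{\bf k}\frac{s_x^2}{W}=m\lambda^2\int_{\bf k}\frac{\sin^2(\theta_--\theta_+)}{E_++E_-}=\frac{m\lambda^2}{4}\int_{\bf k}\sum_\alpha\frac{\xi\xi_\alpha+\Delta_0^2}{\alpha\,\xi d\,E_\alpha}. \tag{11}
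$$

This is precisely the zero-temperature normal density of Zhou and Zhang, Eq. (8) of Ref. [7]. Mean-field theory thus saturates Eq. (5) for all $n$, $a_s$ and $\lambda$. Its formula, once written in terms of ${\bf s}$ and $W$, is an exact bound for the correlated gas.

*Anisotropy at every coupling* — The integral in Eq. (5) could in principle vanish in the zero-range limit, if $W$ diverged or if the spin texture escaped to infinite momentum. We now exclude this. Set $m=1$, $T=0$ and $\lambda>0$, and let $k_0=\max(k_F,\lambda,1/a_s)$, with $k_F^3=3\pi^2n$.

We regularize with a square lattice of spacing $\ell$ in the plane and a cutoff $|k_z|\le\pi/\ell$. With $\bar k=\sin(k\ell)/\ell$,

$$
\epsilon_{\bf k}=\frac{2-\cos k_x\ell-\cos k_y\ell}{\ell^2}+\frac{k_z^2}{2},\qquad {\bf d}_{\bf k}=\lambda(\bar k_y,-\bar k_x,0),\qquad 
\frac1g=\int_{\rm BZ}\frac{d^3k}{(2\pi)^3}\frac1{2\epsilon_{\bf k}}-\frac1{4\pi a_s}.
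$$

This choice keeps $D_z=n$. We claim that

$$
\liminf_{\ell\to0}\ \liminf_{V\to\infty}\ \frac{D_z-D_x}{n}\ \ge\ c\left(\frac{\lambda}{k_0}\right)^{11},\qquad c=2^{-5}\,74^{-7}. \tag{12}
$$

We have not optimized the constant or the exponent. The content of Eq. (12) is its uniformity in the volume and the cutoff. Below we omit terms that vanish in these limits.

Let $e=\langle H\rangle/V$. The unpolarized Fermi sea is a trial state, so $e\le\frac3{10}k_F^2n$. Define

$$
\Sigma=\int_{\bf k}(\bar k_xs_y-\bar k_ys_x)=-\frac{\langle H_{\rm so}\rangle}{\lambda V}.
$$

By fourfold symmetry the two terms contribute equally. Let $\Sigma_>$ be the part of $\Sigma$ with $k\ge K$, where $K=74^2k_0^3/\lambda^2$.

We first bound $C$ and $\Sigma_>$, using an auxiliary stability estimate. Without SO coupling, Goto proved stability by spin-reflection positivity [19]. That method needs a conserved spin, so we argue directly. We use heat kernels and the boundedness of fermion fields, two tools familiar from the dilute Fermi gas [20].

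Let $h'=\zeta_{\bf k}+{\bf d}'_{\bf k}\cdot\boldsymbol\sigma$, with planar ${\bf d}'$ and $d'=|{\bf d}'|<\zeta$, and let $H'$ be its second quantization. Put $\psi^t=e^{-th'}\psi$ and $\eta^t=h'\psi^t$. Both components of $\psi^t({\bf r})$ have squared operator norm $G_t=\int_{\bf k}e^{-2t\zeta}\cosh(2td')$. Integrating the $t$ derivative of $\psi^t_\downarrow\psi^t_\uparrow$ gives

$$
B=\int_0^\infty dt\,\left(\psi^t_\downarrow\eta^t_\uparrow-\psi^t_\uparrow\eta^t_\downarrow\right).
$$

Since $2\int_0^\infty dt\sum_\sigma\|\eta_\sigma^t\|^2=\langle H'\rangle/V$, the Cauchy-Schwarz inequality yields

$$
\|B\|^2\le\Big(\int_0^\infty dt\,\sqrt{G_t}\sum_\sigma\|\eta_\sigma^t\|\Big)^2\le\Pi\,\frac{\langle H'\rangle}{V},\qquad 
\Pi=\int_0^\infty G_t\,dt=\frac12\int_{\bf k}\frac{\zeta}{\zeta^2-d'^2}.
$$

The inequality $(1-g\Pi)^2\ge0$ is equivalent to $1/\Pi-g\ge g^2(1/g-\Pi)$. Therefore

$$
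\langle H'+H_{\rm int}\rangle/V\ge C\,(1/g-\Pi). \tag{13}
$$

Choose $\zeta=\epsilon+8k_0^2$. Take ${\bf d}'={\bf d}$ for $k<K$ and ${\bf d}'=(1+\tau/\lambda){\bf d}$ for $k\ge K$, with $0\le\tau\le36k_0^2/\lambda$. Then $\lambda+\tau\le\frac12\sqrt{k_0K}$, and the left side of Eq. (13) equals $e+8k_0^2n-\tau\Sigma_>$.

The bounds $\bar k_x^2+\bar k_y^2\le2\epsilon$ and $\epsilon\ge2k^2/\pi^2$ give $d'/\zeta\le1/4$ for $k<K$ and $d'/\zeta\le\pi/148$ for $k\ge K$. Hence $\Pi\le\int_{\bf k}[1/(2\zeta)+d'^2/\zeta^3]$. As $\ell\to0$, dominated convergence reduces $1/g-\Pi$ to elementary integrals, and

$$
\frac1g-\Pi\ \ge\ \frac{4k_0-1/a_s}{4\pi}-\frac{\lambda^2}{8\pi k_0}-\frac{8(\lambda+\tau)^2}{3\pi^2K}\ \ge\ \left(\frac{5}{8\pi}-\frac{2}{3\pi^2}\right)k_0>\frac{k_0}{8}.
$$

Equation (13) becomes $\tau\Sigma_>+k_0C/8\le9k_0^2n$. The two extreme values of $\tau$ give

$$
C\le72\,k_0n,\qquad \Sigma_>\le\lambda n/4 . \tag{14}
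$$

We next bound $\Sigma$ from below by a twist of the Lieb-Schultz-Mattis type [21]. Apply the rotation $\exp(iq\sum_ix_i\sigma_{iy})$ to the ground state, with $q\ne0$ an allowed wave number. It leaves the on-site interaction invariant and sends $k_x$ to $k_x+q\sigma_y$. It gives the term $\lambda\bar k_y\sigma_x$ a momentum $\pm2q$, so that this term averages to zero. The energy cannot decrease, which means

$$
\tilde n\left[\frac{1-\cos q\ell}{\ell^2}-\lambda\bar q\right]+\frac{\Sigma}{2}\Big[\bar q+\lambda(2-\cos q\ell)\Big]\ge0,\qquad \tilde n=\int_{\bf k}n_{\bf k}\cos k_x\ell .
$$

The kinetic energy density is $e+C/g+\lambda\Sigma$. It is $O(1/\ell)$, because $C$ is bounded and both $1/g$ and $|\Sigma|$ are $O(1/\ell)$. Thus $0\le n-\tilde n\le\ell^2\int_{\bf k}\epsilon_{\bf k}n_{\bf k}\to0$. Taking $q\to\lambda$, we obtain

$$
\Sigma\ge\lambda n/2 . \tag{15}
$$

Finally, insert in Eq. (4) the function $f=\bar k_y$ for $k<K$ and $f=0$ otherwise. Here $j=-\lambda s_x\cos k_x\ell$, and the cosine tends to one uniformly for $k<K$. Equations (14) and (15) give

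$$
\int_{\bf k}fj=\frac\lambda2(\Sigma-\Sigma_>)\ge\frac{\lambda^2n}{8}.
$$

Using $|{\bf s}_{\bf k}|\le n_{\bf k}$, the bound $\int_{\bf k}f^4\le K^7/(70\pi^2)$, and Eqs. (10) and (14), we have

$$
\int_{\bf k}f^2W\le\lambda K^3n+\frac{12\,k_0^{1/2}K^{7/2}n}{\sqrt{70}\,\pi}\le\frac12k_0^{1/2}K^{7/2}n . \tag{16}
$$

Hence $\chi_J/V\ge\lambda^4n/(32k_0^{1/2}K^{7/2})=cn(\lambda/k_0)^{11}$. The first term of $D_x$ in Eq. (2) is at most $(1+\lambda\ell)n$. This proves Eq. (12).

*Probing the anisotropy in a trap* — We restore $m$ and add the potential $m\omega_0^2r^2/2$ to the continuum Rashba Hamiltonian. We take for $H_{\rm int}$ an attractive potential of arbitrary range between unlike spins. The quantities $n_{\bf k}$, ${\bf s}_{\bf k}$ and $W_{\bf k}$ now refer to the whole cloud, and $\sum_{\bf k}$ becomes a momentum integral. We define $W_{\bf k}$ by the commutator in Eq. (3), since the trap energy is common to the initial and final states of a short rf pulse.

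Let $R=\sum_ix_i$, and let $P$ be the total momentum along $x$. Then $[H,R]=-iJ$ and $[H,P]=im\omega_0^2R$, so

$$
(R,R)=N/m,\qquad (P,P)=Nm\omega_0^2,\qquad (X,R)=-2\sum_{\bf k}f_{\bf k}j_{\bf k}.
$$

As in the sum-rule treatment of SO-coupled bosons [22], we characterize the dipole mode by a ratio of moments, $\omega_x^2=(P,P)/\chi_P$. Here $\chi_P$ is defined as in Eq. (2). This ratio is an average of the squared frequencies of the dipole-active transitions, so the lowest of these frequencies cannot exceed $\omega_x$. Along $z$, Kohn's theorem [23] gives $\omega_z=\omega_0$.

The trap adds $m\omega_0^2\sum_{\bf k}|\nabla f_{\bf k}|^2\langle c^\dagger_{{\bf k}\sigma}c_{{\bf k}\sigma}\rangle$ to Eq. (9). Since $[P,X]=0$, Bogoliubov's inequality for $P$ and $R+X$ reads $N^2\le\chi_P\,(R+X,R+X)$. Combining it with Eq. (7), we obtain for every smooth real $f$ of compact support

$$
\frac{\omega_x^2}{\omega_z^2}\le1-\frac{4m}{N}\sum_{\bf k}\left[f_{\bf k}j_{\bf k}-f_{\bf k}^2W_{\bf k}-\frac12m\omega_0^2|\nabla f_{\bf k}|^2n_{\bf k}\right]. \tag{17}
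$$

This holds for any $N$ and $T$. Apart from the gradient term, the choice $f=j/2W$ reproduces Eq. (5) with trap-averaged data.

The bounds tolerate incomplete momentum information. Choosing $f$ constant on bins shows that Eq. (5) remains valid for binned or column-integrated data, and any set of bins may be discarded. A symmetric energy resolution leaves $W$ unchanged. The large-detuning tail within each bin must be kept, because omitting it would underestimate $W$.

*Summary* — We have proved that the spin texture and the momentum-resolved clock shift bound the in-plane superfluid density of a Rashba Fermi gas at any coupling and temperature. The bound is saturated by a single rashbon and by the mean-field ground state. It implies that the exact zero-range ground state has $D_x<D_z=n$ whenever $\lambda\ne0$, and it extends to trapped clouds.

The bound is one-sided and does not establish that the gas is superfluid. It shows that any superfluid ground state must be anisotropic, and by at least how much. At $T>0$ it omits the thermal normal component.

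Equation (4) holds in any dimension and for any planar SO field, so it also applies to Dresselhaus and Raman coupling. In two dimensions, Eq. (5) sharpens the optical sum-rule bound [11] on the Berezinskii-Kosterlitz-Thouless temperature. A matching lower bound on the stiffness remains open.
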